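\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\biota}{\bar{\iota}}
\newcommand{\del}{\partial}
\newcommand{\series}[1]{[\![#1]\!]}
\newcommand{\laurent}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\id}{id}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
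\begin{document}

\title{Categorical Enumerative Invariants as Integrals over Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\u ald\u araru and Tu which
expresses categorical enumerative invariants as Feynman sums over
partially directed graphs.

The proof trades the Maurer-Cartan equation for a linear equation in
an associative algebra, and then applies Stokes' theorem on cubes. It
uses no $L_\infty$ morphisms, and the weights of the graphs come out as
explicit integrals.

These integrals also reveal a factor of two missing from the original
recursion for the weights. It concerns only graphs that carry the
auxiliary homotopy $\delta$, and we show by example that it is needed.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Our aim is to give a short proof of the main theorem of
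C\u ald\u araru and Tu~\cite[Theorem 9.1]{CT}, the Feynman sum formula
for categorical enumerative invariants (CEI). We take from~\cite{CT}
the definition of the invariants and of the terms in the formula.
Everything else is proved here, by linear algebra and Stokes' theorem.

\subsection{Categorical enumerative invariants}
Fix a field $\bbK$ of characteristic zero. Throughout, $A$ is a
$\mathbb Z/2\mathbb Z$-graded cyclic $A_\infty$-algebra over $\bbK$
subject to the standing hypothesis of~\cite{CT}:
\begin{itemize}
\item[$(\dagger)$] $A$ is unital, finite dimensional and smooth, and
  its Hodge-de Rham spectral sequence degenerates.
\end{itemize}
Write $\cH$ for the shifted Hochschild homology of $A$, and put
$\cH_-=\cH[u^{-1}]$ and $\cH_+=\cH\series u$. Following
Costello~\cite{Cos}, a splitting $s$ of the non-commutative Hodge
filtration determines invariants $F^{A,s}_{g,n}\in\Sym^n\cH_-$.

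Their definition starts from a Maurer-Cartan element $\hb$ in a
differential graded Lie algebra (DGLA) $\hh$, introduced in~\cite{CCT}.
The components of $\hb$ are computable operations on Hochschild chains,
each with at least one input. One replaces $\hb$ by a gauge equivalent
element that comes from a tensor $\beta$ with no inputs, and reads off
the invariants from $e^{\beta/\hbar}$. This replacement is not
explicit. The point of the theorem is to eliminate $\beta$.

\medskip\noindent{\bf The main theorem}\ \,
Pairing one factor with an input defines a map
\[ \biota:\Sym^n\cH_-\to\Hom(\cH_+[1],\Sym^{n-1}\cH_-). \]
It is injective for $n\geq1$, since the Mukai pairing on $\cH$ is
non-degenerate~\cite{Shk}. The following formula therefore determines
the invariants.

\begin{Theorem}\label{thm:intro}
Assume $(\dagger)$ and fix a splitting $s$. For all $g\geq0$ and
$n\geq1$ with $2g-2+n>0$,
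\[ \biota(F^{A,s}_{g,n})=\sum_{m\geq1}\ \sum_{\GG\in\Gamma\laurent{g,1,n-1}_m}
   (-1)^{m-1}\frac{\wt(\GG)}{|\Aut(\GG)|}
   \prod_v\Cont(v)\prod_e\Cont(e)\prod_l\Cont(l). \]
Here $\GG$ runs over the stable partially directed graphs of genus $g$
with $m$ vertices, one incoming leg and $n-1$ outgoing legs, and
$\wt(\GG)$ is a rational number. The vertices carry components of
$\hb$. The edges and legs carry operators built from any chain-level
lift of $s$.
\end{Theorem}

The terms are defined in Section~\ref{sec:feynman}, where the result is
restated as Theorem~\ref{thm:main}.

\begin{Remark}
One detail differs from the statement printed in~\cite{CT}. Our
recursion~\eqref{eq:wt} for the weights counts an edge twice if no
directed edge joins its two ends. This affects only graphs whose
spanning tree has an undirected edge, that is, graphs which carry the
homotopy $\delta$. The two formulas agree term by term when $\delta=0$,
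as one may assume for a lift that is symplectic at chain level. They
also agree when $g=0$ or $2g-2+n\leq2$. For general $\delta$ the factor
is necessary: Appendix~\ref{app:two} shows that the formula can fail
without it.
\end{Remark}

The proof rests on two observations.
\begin{itemize}
\item[(1)] The bracket of $\hh$ is the commutator of an associative
  product $\star$. The relation between $\hb$ and $\beta$ then becomes
  a linear equation $\hbar DZ=-Z\star\hb$, in which the part of $Z$
  without inputs is $e^{\beta/\hbar}$.
\item[(2)] After a conjugation, $\star$ is the deformation of a
  commutative product by an exact bilinear form. An integral over cubes
  carries the linear equation to the commutative algebra, where it is
  solved by taking a logarithm.
\end{itemize}
The Feynman sum is the expansion of this integral.

\medskip\noindent{\bf Related constructions}\ \,
Writing a master equation with a star product is familiar from
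symplectic field theory~\cite{EGH}. Linearizing one by an exponential
is standard for Batalin-Vilkovisky algebras, see for
instance~\cite{BL}. Homotopy multiplicative maps parametrized by cubes
go back to Sugawara~\cite{Sug}, and proving identities among graph
weights by Stokes' theorem is Kontsevich's method~\cite{Kon}. We borrow
the use of minima of interpolation parameters from the forest formula
of Brydges-Kennedy and Abdesselam-Rivasseau~\cite{BK,AR}. The weights
that result are directed relatives of those of
Rivasseau-Wang~\cite{RW}. Proposition~\ref{prop:fock} is a chain-level
form of Givental's formula~\cite[Proposition 7.3]{Giv}.

\subsection{Comparison to the existing proof}
The argument in~\cite[Sections 7--9]{CT}, which supersedes~\cite{CT2},
constructs two $L_\infty$ quasi-isomorphisms, one for $\beta$ and one
for $\hb$. Each comes from a pseudo-isotopy of DGLAs through an
integration theorem of Fukaya, and each is matched with a graph sum by
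integration over groupoids. The two are then compared using Tu's
functoriality theorem for pseudo-isotopies. We know of no other proof.
The accounts in~\cite{ST,CFT,HY} take the formula from~\cite{CT}, and
Ulmer~\cite{Ulm} extends the first morphism to the open-closed setting.

We use none of these steps. We do keep the edge operators of~\cite{CT}
and its idea of scaling edges by a parameter. With two vertices, our
interpolation is an associative version of the pseudo-isotopy
in~\cite[Section 8.4]{CT}.

\section{A motivating example}

\subsection{Two and three vertices}
Suppose that the product $\mu$ of a free commutative dg algebra has
been deformed to $\mu\, e^{\hbar p}$, where $p$ contracts a generator
in the first factor with one in the second. If $p=\del\kappa$ is exact,
then
\[ \mu\,e^{\hbar p}-\mu
   =\del\Big(\hbar\int_0^1\mu\,e^{t\hbar p}\kappa\;dt\Big). \]
The homotopy on the right is a sum over graphs with two vertices joined
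by $r\geq 1$ edges. One edge carries $\kappa$ and forms the spanning
tree. The others carry $tp$, so the graph has weight
$\int_0^1t^{r-1}dt=1/r$. This accounts for the weights $1/2$ in the
formula for $F_{1,2}$ in~\cite[Section 9.2]{CT}.

With three factors in a row there are parameters $t_1,t_2$ for the two
gaps. A contraction between the outer factors needs a coefficient as
well. This should vanish when either parameter is $0$, and equal one
parameter when the other is $1$. We take $\min(t_1,t_2)$. A triangle
whose spanning tree consists of the two short edges then receives
$\iint\min(t_1,t_2)\,dt_1dt_2=1/3$.

\subsection{Plan of the paper}
Section~\ref{sec:pre} introduces the product $\star$ and recalls the
definition of CEI. Section~\ref{sec:triv} constructs $\kappa$ from the
splitting. Section~\ref{sec:cubes} expresses CEI as integrals over
cubes, and Section~\ref{sec:feynman} expands these integrals into
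graphs.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
Vector spaces are $\mathbb Z/2\mathbb Z$-graded and the Koszul sign rule
is in force. In particular, ``symmetric'', ``skew'' and ``commute'' are
meant in the graded sense. The variables $u,\hbar,\lambda$ are even.

Let $L$ be the reduced Hochschild complex of $A$, shifted by the
Calabi-Yau dimension. It has differential $b$, Connes operator $B$, and
homology $\cH$. The Mukai pairing on $L$ is an even symmetric chain map
with $\langle Bx,y\rangle=(-1)^{|x|}\langle x,By\rangle$. The residue
pairing on $L\laurent u$ is
\[ \omega(xu^k,yu^l)=\begin{cases}(-1)^l\langle x,y\rangle&\text{if }k+l=1,\\
   0&\text{otherwise.}\end{cases} \]
It is skew, and it is a chain map both for $b$ and for $Q=b+uB$. The
subspaces $L[u^{-1}]$ and $uL\series u$ are isotropic, and we write
$a=a_-+a_+$ for the corresponding decomposition of $a\in L\laurent u$.
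Outputs and inputs will lie in the complexes
\[ V=L[u^{-1}],\quad \eth x=(Qx)_-,\qquad\text{and}\qquad
   W=L\series u[1],\quad\eth w=-Qw. \]
For $x\in V$ with constant term $x_0$ we have $Qx=\eth x+uBx_0$.

A \emph{splitting} is an even section $s:\cH\to H_*(L\series u,Q)$ of
reduction modulo $u$, whose $u$-linear extension
$\cH\laurent u\to H_*(L\laurent u,Q)$ preserves $\omega$.

\subsection{Operations and contractions}
Put
\[ L_{k,l}=\Hom(\Sym^kW,\Sym^lV),\qquad
   \cO=\Big(\bigoplus_{k,l\geq0}L_{k,l}\Big)\laurent\hbar\series\lambda. \]
Shuffling inputs and multiplying outputs makes $\cO$ a commutative
algebra, whose product we denote by $\mu$. We write $\Phi^{(k)}$ for
the part of $\Phi\in\cO$ with $k$ inputs. The algebra $\cO$ contains
$\Sym U$, where $U=V\oplus W^*$. We call the factors of a monomial in
$\Sym U$ its \emph{letters}.

Besides $\eth$, there is an odd derivation $\iota$ which pairs an
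output with a new input:
\[ \iota(x)(w)=\omega(uw,x)\quad(x\in V,\ w\in W),\qquad\iota(W^*)=0. \]
Since $\omega$ is a chain map, $\del=\eth+\iota$ squares to zero.

Let $\pi$ be a bilinear form on $U$, and set
$\del\pi=-(-1)^{|\pi|}\pi\circ\del$. For $i<j$, the \emph{contraction}
$\pi_{ij}$ on $(\Sym U)^{\otimes m}$ chooses, in all ways, a letter from
the $i$-th factor and one from the $j$-th. It moves them in this order
to the far left and applies $\pi$. For symmetric $\pi$, the operator
$\Delta_\pi$ on $\Sym U$ does the same with all unordered pairs of
letters. These are differential operators with constant coefficients.
Hence they commute, $\pi_{ij}$ obeys the Leibniz rule in each of its two
factors, and
\begin{equation}\label{eq:rules}
 [\del,\pi_{ij}]=(\del\pi)_{ij},\qquad[\del,\Delta_\pi]=\Delta_{\del\pi},\qquad
 \Delta_\pi\,\mu=\mu\,(\Delta_\pi\otimes1+1\otimes\Delta_\pi+\pi_{12}).
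\end{equation}

We need two kinds of forms, both extended by zero to $U\otimes U$. The
first are forms on $V\otimes V$. The second are the forms
$(\phi,x)\mapsto(-1)^{|K||\phi|}\phi(Kx)$ on $W^*\otimes V$
\emph{associated} with maps $K:V\to W$. A contraction of the second kind
feeds an output of the $j$-th factor, through $K$, to an input of the
$i$-th. Note that \emph{the inputs of the last factor are never
contracted}.

Because $i<j$, an expression
$\mu\prod\pi_{ij}(\Phi_1\otimes\dots\otimes\Phi_m)$ makes sense for
arbitrary $\Phi_i\in L_{k_i,l_i}$: evaluate $\Phi_m$ first, then
$\Phi_{m-1}$, and so on. On given inputs this uses each $\Phi_i$ only on
a finite dimensional subspace, where it agrees with an element of
$\Sym U$. The same holds for $\eth$, $\iota$ and $\Delta_\pi$.
Multilinear identities among such expressions can therefore be checked
on $\Sym U$, and we do so without further comment.

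\subsection{The star product}
Let $\theta$ be the form associated with the even chain map
$\Theta:V\to W$, $\Theta x=Bx_0$. Let $\Omega$ be the odd symmetric form
$\Omega(x,y)=\langle Bx_0,y_0\rangle$ on $V$. Define
\[ D=\del+\hbar\Delta_\Omega,\qquad
   \Psi\star\Phi=\mu\,e^{\hbar\theta_{12}}(\Psi\otimes\Phi). \]

\begin{Lemma}\label{lem:dga}
We have $\del\theta=-\Omega$, and $(\cO,\star,D)$ is an associative dg
algebra.
\end{Lemma}

\begin{proof}
As $\Theta$ is a chain map, only $\iota$ contributes to $\del\theta$.
For $x,y\in V$ we have
$\theta(\iota x,y)=\omega(uBy_0,x)=\Omega(y,x)=\Omega(x,y)$, which
proves the first claim. It follows that $\del\Omega=0$, and so $D^2=0$.
Both bracketings of a triple product equal
$\mu\,e^{\hbar(\theta_{12}+\theta_{13}+\theta_{23})}$. Finally, move $D$
past $\mu\,e^{\hbar\theta_{12}}$ using~\eqref{eq:rules}. The two extra
terms $\hbar\Omega_{12}$ and $\hbar(\del\theta)_{12}$ cancel, so $D$ is
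a derivation.
\end{proof}

The term $\mu\,\theta_{12}^r/r!$ of $\star$ is the composition $\circ_r$
of~\cite[Section 4.2]{CT}. The DGLA $\hh$ defined there consists of the
$u$-adically continuous elements of $\cO$ having at least one input and
no negative powers of $\hbar$. Its differential is $D$, and its bracket
is $\{\Psi,\Phi\}_\hbar=(-1)^{|\Psi|}\hbar^{-1}[\Psi,\Phi]_\star$. Thus
an odd element $\Phi\in\lambda\hh$ is Maurer-Cartan exactly when
$\alpha=-\Phi/\hbar$ satisfies
\begin{equation}\label{eq:mc}
 D\alpha=-\alpha\star\alpha.
\end{equation}
Gauge transformations take their usual form in an associative algebra:
\begin{equation}\label{eq:gauge}
 \alpha\mapsto G^{-1}\star\alpha\star G+G^{-1}\star DG,\qquad
 G=\exp_\star(\gamma/\hbar),\quad\gamma\in\lambda\hh\text{ even}.
\end{equation}

\subsection{Definition of CEI}
We recall the definition in~\cite[Section 6]{CT}. The combinatorial
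string vertices act on $L$ and give a Maurer-Cartan element
\[ \hb=\sum\hb_{g,k,l}\,\hbar^g\lambda^{2g-2+k+l}\in\hh,\qquad
   \hb_{g,k,l}\in L_{k,l}, \]
where $k\geq1$ and $2g-2+k+l>0$. On even elements of $\Sym V$ the map
$\biota$ is $-\iota$. One chooses an even element
$\beta\in\lambda(\Sym^{\geq1}V)\series{\hbar,\lambda}$ such that
\begin{equation}\label{eq:beta}
 (\eth+\hbar\Delta_\Omega)\,e^{\beta/\hbar}=0
 \qquad\text{and}\qquad
 \biota\beta\text{ is gauge equivalent to }\hb.
\end{equation}
The first condition is the master equation
$(\eth+\hbar\Delta_\Omega)\beta+\frac12\mu\,\Omega_{12}(\beta\otimes\beta)=0$.
In~\cite{CT} it is initially imposed modulo constants. This makes no
difference, since the left side is odd and constants are even.

The Fock module is the complex
$(\cO^{(0)},\eth+\hbar\Delta_\Omega)$. An element $a\in L\laurent u$
acts on it by
\[ \widehat a=a_-+\hbar\,C_{\omega(a_+,-)}, \]
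where $C_\ell$ is the derivation of $\Sym V$ extending a linear form
$\ell$ on $V$. The splitting gives a map from
$(\Sym\cH_-)\laurent\hbar\series\lambda$ to the homology of the Fock
module,
\[ \Psi^s(\xi_1\cdots\xi_n)=[\,\widehat a_1\cdots\widehat a_n\,1\,], \]
where $a_i$ is a $Q$-cycle representing $s(\xi_i)$. It is an
isomorphism, as Proposition~\ref{prop:fock} will confirm.

\begin{Definition}
The invariant $F^{A,s}_{g,n}\in\Sym^n\cH_-$ is the degree $n$ part of
the coefficient of $\hbar^g\lambda^{2g-2+n}$ in
$\hbar\log\big((\Psi^s)^{-1}[e^{\beta/\hbar}]\big)$.
\end{Definition}

The elements $\hb$ and $\beta$ are the data of this definition. Our
proof applies to any pair of the above form that
satisfies~\eqref{eq:beta}.

\section{The trivializing homotopies}\label{sec:triv}

In this section we construct the operators on edges and legs, and use
them to invert $\Psi^s$.

\subsection{Chain-level splittings}

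\begin{Lemma}\label{lem:S}
There is an even series $S=\id+S_1u+S_2u^2+\cdots$, with
$S_i\in\End(L)$, which satisfies $QS=Sb$ and induces $s$.
\end{Lemma}

\begin{proof}
Write $L=\cH\oplus L'\oplus bL'$, with $\cH$ realized as a space of
cycles and $b$ injective on $L'$. For $x$ in a homogeneous basis of
$\cH$, let $Sx$ be a $Q$-cycle representing $s(x)$. After subtracting a
boundary we may assume that its constant term is $x$. For $y\in L'$ put
$Sy=y$ and $S(by)=Qy$.
\end{proof}

Fix any $S$ with these properties, and let $R=S^{-1}$. Both preserve
$uL\series u$. Hence $x\mapsto(Rx)_-$ is an isomorphism
$(V,\eth)\to(V,b)$ with inverse $x\mapsto(Sx)_-$. We denote by $R_-$ the
induced algebra automorphism of $\Sym V$.

The operator $Pa=S\big((Ra)_+\big)$ on $L\laurent u$ commutes with $Q$.
It is the projection onto $uL\series u$ along $S(V)$. Define an odd map
$F:V\to W$ and an even form $H$ on $V$ by\footnote{This $H$ is the one
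given componentwise in~\cite[Section 7.2]{CT}. The closed formula
displayed there corresponds to the opposite sign convention for
$\omega$; compare~\cite[Section 2.2]{CFT}.}
\[ Fx=-u^{-1}Px,\qquad H(x,y)=\omega(Px,y). \]
If $a\in S(V)$, then $Pa_-=-a_+$, so
\begin{equation}\label{eq:H}
 H(a_-,y)=-\omega(a_+,y)\qquad\text{for all }y\in V.
\end{equation}
Let $f$ be the form associated with $F$. Let $H^t$ be the graded
transpose of $H$, and let $h=\frac12(H+H^t)$ be the symmetric part,
called $H^{\sf sym}$ in~\cite{CT}.

\begin{Lemma}\label{lem:forms}
The following hold.
\begin{itemize}
\item[(a)] $\del f=\theta+H^t$ and $\del H=\del h=\Omega$.
\item[(b)] $H$ and $h$ agree on pairs of $\eth$-cycles.
\item[(c)] There is an odd skew form $\delta$ on $V$ with $\del\delta=H-h$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The components of $\del f$ on $W^*\otimes V$ and on $V\otimes V$ are
computed by
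\begin{gather*}
 \eth Fx+F\eth x=u^{-1}P(Qx-\eth x)=u^{-1}P(uBx_0)=\Theta x,\\
 f(\iota x,y)=(-1)^{|x|+1}\omega(uFy,x)=(-1)^{|x|}H(y,x)=H^t(x,y).
\end{gather*}
Applying $\del$ once more gives $\del H^t=-\del\theta=\Omega$. Since
$\Omega$ is symmetric, the same holds for $H$ and $h$.

(b) Two $\eth$-cycles can be written as $a_-,a'_-$, where $a=Sx$ and
$a'=Sx'$ for $b$-cycles $x,x'\in V$. By~\eqref{eq:H}, and because $s$
preserves $\omega$,
\[ (H^t-H)(a_-,a'_-)=\omega(a_-,a'_+)+\omega(a_+,a'_-)
   =\omega(Sx,Sx')=\omega(x,x')=0. \]

(c) The skew form $H-h$ is closed by (a) and vanishes on
$H_*(V\otimes V)$ by (b). Over a field it is therefore exact. Take the
skew part of a primitive.
\end{proof}

Fix any such $\delta$, and set
\[ \kappa=f+\delta,\qquad p=\theta+h,\qquad E=e^{\hbar\Delta_h}. \]
The lemma and~\eqref{eq:rules} give the three identities on which the
proof runs:
\begin{equation}\label{eq:key}
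 \del\kappa=p,\qquad \del E=ED,\qquad
 E(\Psi\star\Phi)=\mu\,e^{\hbar p_{12}}(E\Psi\otimes E\Phi).
\end{equation}

\subsection{The inverse of $\Psi^s$}

\begin{Proposition}\label{prop:fock}
The isomorphism of complexes
$R_-E:(\cO^{(0)},\eth+\hbar\Delta_\Omega)\to(\cO^{(0)},b)$ induces the
inverse of $\Psi^s$ on homology.
\end{Proposition}

\begin{proof}
Let $a=Sx$ for a $b$-cycle $x\in V$. Since
$[\Delta_h,a_-]=C_{h(a_-,-)}$, equation~\eqref{eq:H} gives
\[ E\,\widehat a\,E^{-1}=a_-+\hbar\,C_{(h-H)(a_-,-)}. \]
By Lemma~\ref{lem:forms}(b) the last derivation kills every product of
$\eth$-cycles. So for $b$-cycles $x_i\in V$ and $a_i=Sx_i$ we get
$E\,\widehat a_1\cdots\widehat a_n1=(a_1)_-\cdots(a_n)_-$. The map $R_-$
sends this to $x_1\cdots x_n$.
\end{proof}

\section{Integration over cubes}\label{sec:cubes}

From now on $\alpha=-\hb/\hbar$. It is an odd element of $\lambda\cO$
and satisfies~\eqref{eq:mc}.

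\subsection{The linear equation}

\begin{Lemma}\label{lem:Z}
There is an even $Z\in1+\lambda\cO$ with $DZ=Z\star\alpha$ and
$Z^{(0)}=e^{\beta/\hbar}$.
\end{Lemma}

\begin{proof}
By~\eqref{eq:beta}, and since $e^{\beta/\hbar}$ has no inputs to
contract,
\[ De^{\beta/\hbar}=\iota\,e^{\beta/\hbar}
   =e^{\beta/\hbar}\star(\iota\beta/\hbar). \]
Also by~\eqref{eq:beta}, some $G$ as in~\eqref{eq:gauge} carries
$\iota\beta/\hbar$ to $\alpha$. Then $Z=e^{\beta/\hbar}\star G$
satisfies $DZ=Z\star\alpha$. Every term of $Z-e^{\beta/\hbar}$ has last
factor $\gamma$, and so has an input.
\end{proof}

\subsection{Forms on cubes}
Place $m$ points in a row, and attach the coordinate $t_i$ of
$[0,1]^{m-1}$ to the gap between points $i$ and $i+1$. For $i<j$ put
\[ \tau_{ij}=\min(t_i,\dots,t_{j-1}). \]
For $\Phi_1,\dots,\Phi_m\in\cO$ define an $\cO$-valued differential form
on the cube by
\[ M(\Phi_1,\dots,\Phi_m)=\mu\,
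   \exp\Big(\hbar\sum_{i<j}\big(\tau_{ij}\,p_{ij}+d\tau_{ij}\,\kappa_{ij}\big)\Big)
   (E\Phi_1\otimes\dots\otimes E\Phi_m). \]
The $dt_i$ are odd and are written to the left of elements of $\cO$.
The symbol $\int$ integrates the part of top degree. Cubes and their
faces are oriented by their coordinates in increasing order.

The functions $\tau_{ij}$ are continuous, and they are linear on each of
the simplices cut out by the hyperplanes $t_k=t_l$. Hence each
coefficient of $M$ is a polynomial form on every simplex, and these
forms agree on common faces. Their integrals are defined over $\bbK$.
Stokes' theorem holds on the cube because the interior faces cancel.

\begin{Lemma}\label{lem:M}
The forms $M$ have the following properties.
\begin{itemize}
\item[(a)] $(d+\del)M=M\circ D$, where $D$ acts on
  $\Phi_1\otimes\dots\otimes\Phi_m$ by the Leibniz rule.
\item[(b)] On the face $t_i=1$, the form $M(\Phi_1,\dots,\Phi_m)$
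  restricts to $M(\dots,\Phi_i\star\Phi_{i+1},\dots)$.
\item[(c)] On the face $t_i=0$, it restricts to
  $M(\Phi_1,\dots,\Phi_i)\cdot M(\Phi_{i+1},\dots,\Phi_m)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By~\eqref{eq:key} the exponent equals
$[d+\del,\hbar\sum\tau_{ij}\kappa_{ij}]$, so it commutes with $d+\del$.
Now use $\del E=ED$.

(b) On this face $\tau_{i,i+1}=1$, and every other point has the same
$\tau$ with $i$ as with $i+1$. By the Leibniz rule we may therefore
first combine these two factors by $\mu\,e^{\hbar p}$, and then contract
the result with the others. The last identity in~\eqref{eq:key} gives
the claim.

(c) On this face $\tau_{jk}=0$ whenever $j\leq i<k$.
\end{proof}

\subsection{The main computation}
Write $\alpha^m$ for $m$ consecutive arguments equal to $\alpha$. Set
\[ Y_m=\int M(Z,\alpha^m),\quad \eta_m=\int M(\alpha^m),\qquad
   Y=\sum_{m\geq0}(-1)^mY_m,\quad\eta=\sum_{m\geq1}\eta_m. \]
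The sums converge $\lambda$-adically. Each $Y_m$ is even and each
$\eta_m$ is odd.

\begin{Proposition}\label{prop:stokes}
For the commutative product of $\cO$ we have $\del Y=Y\cdot\eta$.
Moreover $Y^{(0)}=Ee^{\beta/\hbar}$.
\end{Proposition}

\begin{proof}
Let $X_m=\sum_{i=1}^m(-1)^{i-1}\int_{t_i=1}M(Z,\alpha^m)$, so that
$X_0=0$. Recall that $DZ=Z\star\alpha$ and
$D\alpha=-\alpha\star\alpha$. Hence $D(Z\otimes\alpha^{\otimes m})$ is
the sum over $1\leq i\leq m+1$, with signs $(-1)^{i-1}$, of the tensors
obtained from $Z\otimes\alpha^{\otimes(m+1)}$ by $\star$-multiplying the
factors in positions $i$ and $i+1$. By Lemma~\ref{lem:M}(a) and (b),
\[ \int(d+\del)M(Z,\alpha^m)=X_{m+1}. \]
We evaluate the left side by Stokes' theorem on $[0,1]^m$, using
Lemma~\ref{lem:M}(c) for the faces $t_i=0$. This gives
\[ X_m-\sum_{i=1}^m(-1)^{i-1}Y_{i-1}\cdot\eta_{m-i+1}+(-1)^m\del Y_m=X_{m+1}. \]
Summing over $m\geq0$ cancels the $X_m$ and leaves
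$\del Y=Y\cdot\eta$.

For $m\geq1$ the inputs of the last $\alpha$ survive in $Y_m$. Therefore
$Y^{(0)}=(EZ)^{(0)}=Ee^{\beta/\hbar}$.
\end{proof}

The $b$-homology of $L_{1,n-1}$ is $\Hom(\cH_+[1],\Sym^{n-1}\cH_-)$. The
homology of the subcomplex of continuous maps, used in~\cite{CT}, is the
subspace of continuous maps. So nothing is lost by comparing classes in
the larger space.

\begin{Proposition}\label{prop:closed}
Let $\Xi_{g,n}\in L_{1,n-1}$ be the component of the coefficient of
$\hbar^g\lambda^{2g-2+n}$ in $-\hbar\eta$. Then
$R_-\circ\Xi_{g,n}\circ S$ is a $b$-cycle representing
$\biota(F^{A,s}_{g,n})$.
\end{Proposition}

\begin{proof}
Put $\zeta=\hbar\log Y$. Proposition~\ref{prop:stokes} says that
$\hbar\eta=\del\zeta$. The part of this equation with one input reads
\[ -\hbar\eta^{(1)}=\biota(\zeta^{(0)})-\eth\zeta^{(1)}. \]
Here $\zeta^{(0)}=\hbar\log(Ee^{\beta/\hbar})$ is an $\eth$-cycle. By
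Proposition~\ref{prop:fock}, the $b$-cycle $R_-\zeta^{(0)}$ represents
the series $\hbar\log\big((\Psi^s)^{-1}[e^{\beta/\hbar}]\big)$ that
defines the CEI.

The map $\Phi\mapsto R_-\circ\Phi\circ S$ turns $\eth$ into $b$, so it
sends $\eth\zeta^{(1)}$ to a boundary. It remains to see that
$R_-\circ\iota(z)\circ S$ and $\iota(R_-z)$ induce the same map on
homology, for every $\eth$-cycle $z\in\Sym V$. Up to boundaries, $z$ is
a sum of products of elements $(Sx)_-$ with $bx=0$. For such $x$ and a
$b$-cycle $w\in W$ we have
\[ \omega\big(uSw,(Sx)_-\big)=\omega(Suw,Sx)=\omega(uw,x), \]
which is the required equality.
\end{proof}

\section{Feynman sum formulas for CEI}\label{sec:feynman}

Proposition~\ref{prop:closed} already expresses the CEI in terms of
$\hb$. We now expand it into graphs.

\subsection{Partially directed graphs}

\begin{Definition}
A \emph{partially directed graph} $\GG$ is a connected graph with a
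genus $g(v)\geq0$ at each vertex, a division of the legs into incoming
and outgoing ones, a direction on some of the edges, and a spanning tree
$T$. Incoming legs and heads of directed edges are called inputs, and
all other half-edges are outputs. We require that every vertex has an
input and that there is no directed cycle.
\end{Definition}

Let $k(v)$ and $l(v)$ count the inputs and outputs at $v$. The graph is
\emph{stable} if $2g(v)-2+k(v)+l(v)>0$ for all $v$, and its genus is
$b_1(\GG)+\sum g(v)$. Automorphisms act on half-edges and may permute
legs. We write $\Gamma\laurent{g,k,l}_m$ for the set of isomorphism
classes of stable graphs of genus $g$ with $m$ vertices, $k$ incoming
legs and $l$ outgoing legs.

To define the contribution of a stable graph, number its vertices
$v_1,\dots,v_m$ and its tree edges $e_1,\dots,e_{m-1}$. Order the two
ends of every edge, with the head first if the edge is directed. For an
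edge $e$ with ends $(v_i,v_j)$ put $\bar e=v_i-v_j$, and define
$\epsilon=\pm1$ by
\[ \bar e_1\wedge\dots\wedge\bar e_{m-1}\wedge v_m
   =\epsilon\;v_1\wedge\dots\wedge v_m. \]
Equivalently, $\epsilon$ is the determinant of
$\bar e_1,\dots,\bar e_{m-1}$ in the basis
$v_1-v_2,\dots,v_{m-1}-v_m$.

At each vertex $v$, distribute the letters of $\hb_{g(v),k(v),l(v)}$
over the half-edges in all $k(v)!\,l(v)!$ ways. Tensor the results in
the order of the vertices. Contract along $e_1$, then $e_2$, and so on,
and finally along the remaining edges, using the forms
\[ \begin{array}{c|cc}
   &e\in T&e\notin T\\\hline
   \text{directed}&f&\theta\\
   \text{undirected}&\delta&h
   \end{array} \]
Thus directed edges carry the maps $F$ and $\Theta$. Multiply the
letters left on the legs, and multiply by $\epsilon$. Call the result
$c(\GG)\in L_{k,l}$.

It does not depend on the choices, because the vertices and tree edges
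carry odd tensors, $\delta$ is skew, and $h$ is symmetric. If $e_1$ has
ends $(v_1,v_2)$, then merging these two vertices leaves $\epsilon$
unchanged. Our sign is therefore the one obtained by composing vertices
two at a time along $T$, as in~\cite[Sections 8.1 and 8.4]{CT}. Putting
$S$ on the incoming leg and $R$ on the outgoing legs gives the product
in Theorem~\ref{thm:intro}:
\[ \prod_v\Cont(v)\prod_e\Cont(e)\prod_l\Cont(l)=R_-\circ c(\GG)\circ S. \]

\subsection{The weight as an integral}
For $e\in T$, let $\GG/e$ be obtained by contracting $e$ together with
all directed edges parallel to it. Undirected parallel edges become
loops. Call $e$ \emph{contractible} if $\GG/e$ has no directed cycle. In
that case $\GG/e$ is partially directed, since one end of $e$ keeps all
its inputs. Set $o(e)=1$ if some directed edge (possibly $e$ itself)
joins the ends of $e$, and $o(e)=2$ otherwise.

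A graph with one vertex has weight $1$. A graph with $N>0$ non-loop
edges has weight
\begin{equation}\label{eq:wt}
 \wt(\GG)=\frac1N\sum_{e\in T\text{ contractible}}o(e)\,\wt(\GG/e).
\end{equation}

Call a numbering $\nu$ of the vertices \emph{admissible} if every
directed edge points from a higher number to a lower one. Given $\nu$,
order the ends of each non-loop edge $e$ as $(v_i,v_j)$ with $i<j$, and
put $\tau_e=\tau_{ij}$. For a loop put $\tau_e=1$. The number
\[ I(\GG,\nu)=\epsilon\int_{[0,1]^{m-1}}
   \Big(\prod_{e\notin T}\tau_e\Big)\,d\tau_{e_1}\cdots d\tau_{e_{m-1}} \]
does not depend on the order of $T$.

\begin{Lemma}\label{lem:wt}
We have $\wt(\GG)=\sum_\nu I(\GG,\nu)$, where $\nu$ runs over the
admissible numberings.
\end{Lemma}

\begin{proof}
Both sides equal $1$ when $m=1$. For $m>1$ we check that the right side
satisfies~\eqref{eq:wt}.

Fix $\nu$, and cut the cube into $m-1$ pyramids according to which
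coordinate $t_i$ is largest. On the $i$-th pyramid, $\tau_e$ is
independent of $t_i$ unless $e$ joins $v_i$ and $v_{i+1}$. So this
pyramid contributes only if $T$ contains such an edge $e$. That edge is
then unique and contractible, and $\nu$ induces an admissible numbering
$\nu/e$ of $\GG/e$.

Order $T$ so that $e=e_i$. Then $\bar e_i=v_i-v_{i+1}$, so $\GG$ and
$\GG/e$ have the same determinant $\epsilon$. Substitute $t_i=r$ and
$t_j=rt_j'$ for $j\neq i$. Then $d\tau_{e_i}=dr$, and each of the other
$N-1$ non-loop edges produces one factor of $r$. What remains is the
integrand of $\GG/e$ in the variables $t'$. The pyramid thus contributes
\[ I(\GG/e,\nu/e)\int_0^1r^{N-1}dr=\frac1N\,I(\GG/e,\nu/e). \]

Conversely, take a contractible edge $e$ and an admissible numbering of
$\GG/e$. We recover $\nu$ by splitting the merged vertex into two
consecutive ones. Their order is forced if a directed edge joins them,
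and free otherwise. So there are exactly $o(e)$ choices.
\end{proof}

\subsection{Expressing CEI in terms of $\hb$}

\begin{Theorem}\label{thm:main}
Assume $(\dagger)$ and fix a splitting $s$. Let $S$ and $\delta$ be any
choices as in Lemmas~\ref{lem:S} and~\ref{lem:forms}(c). For $g\geq0$
and $n\geq1$ with $2g-2+n>0$, the element
\[ \sum_{m\geq1}\ \sum_{\GG\in\Gamma\laurent{g,1,n-1}_m}
   (-1)^{m-1}\frac{\wt(\GG)}{|\Aut(\GG)|}\;R_-\circ c(\GG)\circ S \]
of $L_{1,n-1}$ is a $b$-cycle, and its class is $\biota(F^{A,s}_{g,n})$.
\end{Theorem}

\begin{proof}
Expand the exponentials in $M(\alpha^m)$, including those in $E$. We get
one term for each choice of a component of $\hb$ in every factor, a set
of disjoint pairs of letters, and one of the forms $\theta,h,f,\delta$
for each pair. A pair within a single factor can only carry $h$. Draw a
numbered vertex for each factor, an edge for each pair, and a leg for
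each unpaired letter. Let $T$ consist of the edges that carry $f$ or
$\delta$. Every vertex is stable and has an input, and directed edges
point from higher numbers to lower ones.

The integral of a term vanishes unless $|T|=m-1$. It also vanishes if
$T$ contains a cycle. To see this, fix an ordering of the coordinates.
Among the gaps crossed by the cycle, take the one with the smallest
coordinate $t_i$. At least two edges of the cycle cross this gap, and
both have $d\tau_e=dt_i$. Hence only terms in which $T$ is a spanning
tree survive. These are indexed by stable partially directed graphs with
an admissible numbering.

The terms that produce a given pair $(\GG,\nu)$ correspond to the
distributions of letters over its half-edges, modulo the free action of
$\Aut(\GG,\nu)$. Writing $\kappa_e$ for the odd contraction along
$e\in T$, we have
\[ \prod_{e\in T}(d\tau_e\,\kappa_e)
   =d\tau_{e_1}\cdots d\tau_{e_{m-1}}\;\kappa_{e_{m-1}}\cdots\kappa_{e_1}. \]
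So these terms integrate to $I(\GG,\nu)\,c(\GG)/|\Aut(\GG,\nu)|$, times
a factor $\hbar$ for each edge and a factor
$-\hbar^{g(v)-1}\lambda^{2g(v)-2+k(v)+l(v)}$ for each vertex. If $\GG$
has genus $g$ and $n$ legs, these factors multiply to
$(-1)^m\hbar^{g-1}\lambda^{2g-2+n}$.

Finally, $\Aut(\GG)$ acts on the admissible numberings of $\GG$. The
orbits are the isomorphism classes of pairs $(\GG,\nu)$, and the
stabilizers are the groups $\Aut(\GG,\nu)$. It follows that
\[ \Xi_{g,n}=\sum_{m\geq1}\ \sum_{\GG\in\Gamma\laurent{g,1,n-1}_m}
   \frac{(-1)^{m-1}}{|\Aut(\GG)|}\Big(\sum_\nu I(\GG,\nu)\Big)\,c(\GG). \]
Lemma~\ref{lem:wt} and Proposition~\ref{prop:closed} complete the proof.
\end{proof}

\appendix
\section{The factor of two}\label{app:two}

This appendix is not used in the proof above. Let $\wt'$ be the weight
of~\cite[Section 8.3]{CT}, which is defined by~\eqref{eq:wt} with $o(e)$
omitted; see also~\cite[Section 2.2]{HY}. The factor $o(e)$ is implicit
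in the bracket $\{-,-\}^\delta_r$ of~\cite[Section 8.1]{CT}, which is a
sum of two terms. For $r\geq2$ the directed edges in these terms point
in opposite ways. For $r=1$ there are no directed edges, and the two
terms are equal contributions to one graph.

\begin{Proposition}
There are $A,s,S,\delta$ for which Theorem~\ref{thm:main} fails at
$(g,n)=(1,3)$ if $\wt$ is replaced by $\wt'$.
\end{Proposition}

\begin{proof}
We first find the graphs on which the two weights differ. In a graph
with one incoming leg, every vertex is reached by a directed path from
the vertex $v_0$ carrying that leg. A contractible edge $e$ with
$o(e)=2$ cannot end at $v_0$, since such a path would become a directed
cycle in $\GG/e$. The graph therefore has at least three vertices.

For $(g,n)=(1,3)$ there are at most three vertices, and this leaves a
single graph $\GG$. It is a triangle of trivalent genus zero vertices,
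with directed edges $v_0\to v'$ and $v_0\to v''$ and an undirected edge
$v'v''$. Its tree consists of the first and the last of these edges. We
find
\[ \wt(\GG)=\tfrac13\big(\tfrac12+2\cdot\tfrac12\big)=\tfrac12,\qquad
   \wt'(\GG)=\tfrac13\big(\tfrac12+\tfrac12\big)=\tfrac13. \]
It suffices to give an example in which $R_-\circ c(\GG)\circ S$ is not
a $b$-boundary.

Let $A=\bbK\times\bbK$, with orthonormal idempotents $q_1,q_2$. Write
$L^j$ for the chains of length $j$. Then $\cH=L^0=A$ and $b(L^1)=0$, and
the Mukai pairing is supported on $L^0\otimes L^0$. Take $s$ and $S$
homogeneous, so that $S_i$ raises length by $2i$. Then $H=0$, and we may
take $\delta=\del\sigma$ for any even skew form $\sigma$ on $V$. The odd
chains $z_i=q_i[q_1]$ form a basis of $L^1$. Let $\sigma$ be supported
on $L^1u^0\otimes L^1u^0$, with $\sigma(z_1,z_1)=1$ and all other
entries zero.

Up to sign, each vertex of $\GG$ applies the symmetrized pair-of-pants
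coproduct $\nabla:L\to L\otimes L$ to the constant term of its input.
This is a chain map that preserves length. The formula
of~\cite[Section 6.5]{WW} for strict Frobenius algebras gives
\[ \nabla q_i=q_i\otimes q_i,\qquad\nabla z_i=z_i\otimes q_i+q_i\otimes z_i. \]
Insert $q_1$ at the incoming leg. Then $v''$ receives
$\Theta q_1=z_1+z_2$, and $v'$ receives $Fq_1=S_1q_1+O(u)$. Since
$bS_1q_1=-z_1-z_2$, the part of $\nabla S_1q_1$ in $L^2\otimes L^0$ is
$\sum y_i\otimes q_i$ with $by_i=-z_i$. Projecting both outgoing legs to
$L^0u^0$, we obtain
\[ \pm\sum_{i,j}\delta(y_i,z_j)\,q_i\cdot q_j
   =\pm\sum_{i,j}\sigma(z_i,z_j)\,q_i\cdot q_j=\pm\,q_1\cdot q_1\neq0
   \quad\text{in }\Sym^2L^0. \]
A $b$-boundary would give zero, because $q_1$ is a cycle and the
projection kills the image of $b$.
\end{proof}

\end{document}
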